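# Extended Gray–Wyner System with Finite Lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and El Gamal found the rate region of the extended Gray–Wyner system when the complementary side information is causal and when it is noncausal. We characterize the region for every lookahead $d$, and determine how it approaches the noncausal region for every source and every weighted sum of rates. Outside three explicit cones of weights, lookahead does not help. In two of the cones the gap is generically of order $(\log d)/d$, and we find its coefficient. The third cone contains complementary delivery. There the gap is at most exponentially small if $H(X)\ne H(Y)$. If $H(X)=H(Y)$ and $V=\mathrm{Var}\log(p(X)/p(Y))>0$, the optimal complementary delivery rate is
$$H(X|Y)+\frac{V}{4H(X|Y)\,d}+O(d^{-5/4}).$$
Applying the causal theorem to blocks of $d+1$ symbols leaves a gap of order $d^{-1/2}$ in this case, so a different coding scheme is needed.

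## I. Introduction

In the extended Gray–Wyner (EGW) system of Li and El Gamal [1], an encoder observes $n$ i.i.d. copies of a finite-valued pair $(X,Y)$ and produces messages $M_0,\ldots,M_4$ of rates $R_0,\ldots,R_4$. As in the Gray–Wyner system [2], decoder 1 reconstructs $X^n$ from $(M_0,M_1)$, and decoder 2 reconstructs $Y^n$ from $(M_0,M_2)$. Two further decoders each observe one source and reconstruct the other.

We give these two decoders a *lookahead* $d$. Decoder 3 estimates $X_i$ from $(M_0,M_3,Y^{i+d})$, and decoder 4 estimates $Y_i$ from $(M_0,M_4,X^{i+d})$. Let $\mathscr R_d$ be the closure of the set of rate tuples for which the probability of any error can be made to vanish as $n\to\infty$, with $d$ fixed. The main theorem of [1] gives $\mathscr R_0$, and its second theorem gives the noncausal region $\mathscr R_\infty$.

We first extend the main theorem of [1] to every $d$. Our main contribution is then the behavior of $\mathscr R_d$ in $d$, in every direction and for every source. Between the two endpoints, [1] provides an inner bound by treating $d+1$ source symbols as one symbol. We show that this bound is optimal to leading order in some directions. In others it is off by a factor of order $\sqrt d$, and we give a scheme that attains the optimal constant.

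The lookahead model is due to Weissman and El Gamal [3]. They gave an infinite-letter characterization for a single decoder whose side information is hidden from the encoder. Noncausal complementary delivery, in which only $M_0$ and decoders 3 and 4 are present, has optimal rate $\max\{H(X|Y),H(Y|X)\}$ [4], [5]. The logarithmic term in our result comes from the redundancy of block channel simulation, found by Sriramu and Wagner [6] and Flamich, Sriramu and Wagner [7], and sharpened by Hill, Alajaji, Linder and Flamich [8]. Fluctuations of self-information are also known to obstruct finitary codes between sources of equal entropy; see Harvey and Peres [9]. We know of no earlier result on their cost in complementary delivery with lookahead.

Section II gives the rate region. Section III states the main theorem, and Section IV presents the new coding scheme. The remaining proofs are in the Appendix.

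### A. Notation

Logarithms are base 2, and all marginal probabilities are positive. We write $Z_i=(X_i,Y_i)$, $h_X=H(X|Y)$, $h_Y=H(Y|X)$ and $t^\pm=\max\{\pm t,0\}$. Index ranges are truncated at the ends of a sequence. The self-information is $\iota(A|B)=-\log p(A|B)$, and $\iota(A;B|C)$ is the information density.

Implied constants depend only on the source and the weights; $O_d(\cdot)$ may also depend on $d$. A quantity is *negligible* if it decays faster than every power of $d$.

For any conditional pmf $q$, the variable $\zeta=\log(p(A|B)/q(A|B))$ has $\mathsf E2^{-\zeta}\le1$. Hence
$$\mathsf P\{\zeta<-t\}\le2^{-t},\qquad \mathsf E\zeta^-\le\log e.\tag{1}$$

## II. Rate Region of EGW with Lookahead

For $U$ jointly distributed with $Z^n$, define
$$\mathbf R(U)=\frac1n\Big(I(Z^n;U),\ H(X^n|U),\ H(Y^n|U),\ \sum_{i=1}^nH(X_i|X^{i-1},Y^{i+d},U),\ \sum_{i=1}^nH(Y_i|Y^{i-1},X^{i+d},U)\Big).$$
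Let $\mathscr R_{d,n}$ be the set of tuples that dominate some $\mathbf R(U)$. By the support lemma we may take $|\mathcal U|\le(|\mathcal X||\mathcal Y|)^n+4$, so this set is closed.

**Theorem 1.** *For all $d\ge0$ and $n\ge1$,*
$$\mathscr R_{d,n}\subseteq\mathscr R_d\subseteq\mathscr R_{d,n}-\frac dn\big(0,0,0,\log|\mathcal X|,\log|\mathcal Y|\big).$$
*In particular, $\mathscr R_d$ is the closure of $\bigcup_n\mathscr R_{d,n}$.*

For $d=0$ and $n=1$ the two bounds coincide and give the region of [1, Theorem 1]. The proof adapts the one in [1].

*Proof.* The second inclusion is proved in Appendix A. For the first, fix $U$ and a tuple strictly above $\mathbf R(U)$. Treat $t$ blocks of length $n$ as $t$ source symbols.

*Codebook generation.* Draw $2^{tnR_0}$ codewords $u^t$ with i.i.d. entries of law $p_U$.

*Encoding.* The message $M_0$ identifies a codeword jointly typical with the source. The messages $M_1,M_2$ identify the two source sequences within their conditionally typical sets. Call $(i,u,x^{i-1},y^{i+d})$ the *context* of the $i$th $X$-symbol of a block. For each context, list in time order the symbols that have it. The message $M_3$ gives the length, the type, and the index within the type class of every list. The message $M_4$ is symmetric.

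*Decoding.* Decoders 1 and 2 look up their sequences. Decoder 3 unpacks all lists in advance. At each time it knows the current context and outputs the first unread entry of the corresponding list. Decoder 4 is symmetric.

*Analysis.* By the covering lemma, a jointly typical codeword exists with probability tending to one. The number of contexts does not grow with $t$. Joint typicality therefore makes the description rates arbitrarily close to the entries of $\mathbf R(U)$, and all decoders are then correct. ∎

## III. Gap to the Noncausal Region

By time sharing, $\mathscr R_d$ is convex. It is therefore determined by
$$\mu_d(\lambda)=\min_{R\in\mathscr R_d}\lambda\cdot R,\qquad\lambda=(\lambda_0,\ldots,\lambda_4)\in[0,\infty)^5.$$
We study the gap $g_d(\lambda)=\mu_d(\lambda)-\mu_\infty(\lambda)$. Since $M_3$ and $M_4$ can be merged into $M_0$, the optimal complementary delivery rate is $\mu_d(\lambda^{\rm cd})$, where $\lambda^{\rm cd}=(1,0,0,1,1)$.

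Put
$$\kappa=\lambda_0-\lambda_1-\lambda_2,\qquad\alpha=\lambda_3-\lambda_2,\qquad\beta=\lambda_4-\lambda_1,\qquad\omega=\min\{\kappa,\alpha,\beta,\alpha+\beta-\kappa\},$$
and define the disjoint cones
$$\Lambda_{XY}=\{\omega>0\},\qquad\Lambda_X=\{\beta<0<\kappa<\alpha\},\qquad\Lambda_Y=\{\alpha<0<\kappa<\beta\}.$$
The direction $\lambda^{\rm cd}$ has $\kappa=\alpha=\beta=\omega=1$. We use the two variances
$$V=\mathrm{Var}\big(\iota(X)-\iota(Y)\big),\qquad v=\mathsf E\,\mathrm{Var}\big(\iota(X;Y)\,\big|\,X\big).$$
For $\lambda\in\Lambda_X$, let
$$G_\ell=\min_U\big\{\kappa I(Y^\ell;U)+(\alpha-\kappa)H(X^\ell|Y^\ell,U)+|\beta|\,I(Y^\ell;U|X^\ell)\big\}.$$

**Theorem 2.** *For every source, the following statements hold, as do their versions with the roles of $X$ and $Y$ exchanged.*

1. *If $\lambda\notin\Lambda_{XY}\cup\Lambda_X\cup\Lambda_Y$, then $g_d(\lambda)=0$ for all $d$.*

2. *Let $\lambda\in\Lambda_{XY}$ and $H(X)=H(Y)$. If $V=0$, then $g_d(\lambda)=0$ for all $d$. Otherwise*
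$$g_d(\lambda)=\frac{\omega V}{4H(X|Y)\,d}+O(d^{-5/4}).$$

3. *Let $\lambda\in\Lambda_{XY}$ and $H(X)>H(Y)$. Then $g_d(\lambda)\le2^{-\Omega(d)}$. If $\max_x\sum_yp(x|y)>1$, then $g_d(\lambda)=2^{-\Theta(d)}$. If this maximum is at most 1 and $\alpha\ge\kappa$, then $g_d(\lambda)=0$ for all $d$.*

4. *Let $\lambda\in\Lambda_X$. For all $d\ge0$ and $\ell\ge1$,*
$$\frac{G_\ell}{\ell+d}\le g_d(\lambda)\le\frac{G_{d+1}}{d+1}.\tag{2}$$
*If $v>0$, then*
$$g_d(\lambda)=|\beta|\,\frac{\log d+O(\log\log d)}{2d}.$$
*If $v=0$, then $d\,g_d(\lambda)\to\sup_\ell G_\ell\le|\beta|\log e$. This limit is positive unless $g_0(\lambda)=0$.*

Part 2 covers every pair with identically distributed components. For example, if $X,Y\sim\mathrm{Bern}(\theta)$, then $V=\mathsf P\{X\ne Y\}\log^2((1-\theta)/\theta)$.

We do not determine the exponent in part 3 or a closed form for $\sup_\ell G_\ell$. We also do not obtain a single-letter formula at fixed $d\ge1$ inside the three cones.

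The theorem gives the distance between the whole regions. Let $\varepsilon_d$ be the least $\varepsilon\ge0$ such that $\mathscr R_\infty+(\varepsilon,\ldots,\varepsilon)\subseteq\mathscr R_d$.

**Corollary 1.** *Unless $\iota(X;Y)$ is both a function of $X$ and a function of $Y$,*
$$\varepsilon_d=(1+o(1))\frac{\log d}{4d}.$$
*In particular, this holds for every dependent pair with full support.*

*Proof.* By separation, $\varepsilon_d$ is the supremum of $g_d(\lambda)$ subject to $\sum_j\lambda_j=1$. The upper bounds in Theorem 2 come from finitely many constructions that do not depend on $\lambda$, so they hold uniformly on this simplex. On $\Lambda_X$ we have $|\beta|\le\lambda_1<1/2$, and similarly on $\Lambda_Y$. Conversely, if $v>0$, take $\lambda$ proportional to $(1+\delta,1,0,2\delta,0)$ and let $\delta\downarrow0$. The other case is symmetric. ∎

To prove Theorem 2 we need the optimal noncausal tuples. Write
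$$R[a,b,c]=\big(c,\ H(X)+b-c,\ H(Y)+a-c,\ h_X-a,\ h_Y-b\big).$$
If $n\le d+1$, then $\mathbf R(U)=R[a,b,c]$ with
$$na=I(X^n;U|Y^n),\qquad nb=I(Y^n;U|X^n),\qquad nc=I(Z^n;U).$$
In these coordinates, [1, Proposition 4] states that $\mathscr R_\infty$ consists of the tuples that dominate some $R[a,b,c]$ with
$$a=I(X;U|Y),\qquad b=I(Y;U|X),\qquad\max\{a,b\}\le c\le I(X,Y;U)\tag{3}$$
for a single-letter $U$.

**Proposition 1.** *Part 1 of Theorem 2 holds. Moreover:*

1. *On $\Lambda_X$, the minimum $\mu_\infty(\lambda)$ is attained at $R[h_X,0,h_X]$.*
2. *Let $H(X)\ge H(Y)$ and $\lambda\in\Lambda_{XY}$. The minimum is attained at $R[h_X,h_Y,h_X]$ if $\alpha\ge\kappa$, and at $R[h_Y,h_Y,h_Y]$ if $\alpha\le\kappa$. Furthermore,*
$$g_d(\lambda)\ge\omega\,g_d(\lambda^{\rm cd}).\tag{4}$$

The proof is in Appendix B. The next section proves the upper bound in part 2 of Theorem 2. Appendix C proves its converse, and Appendices D and E prove parts 3 and 4.

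## IV. Complementary Delivery with Lookahead

We begin with a one-shot lemma. A *matching* is a set of pairs no two of which share a coordinate. Decompositions into matchings were used for complementary delivery in [5] and in [1, Proposition 3].

**Lemma 1.** *Let $q_1(a|b)$ and $q_2(b|a)$ be nonnegative functions on a finite product set, with $\sum_aq_1(a|b)\le1$ and $\sum_bq_2(b|a)\le1$. There is a random matching $\Pi$ with*
$$\mathsf P\{(a,b)\in\Pi\}=\min\{q_1(a|b),q_2(b|a)\}.$$
*If this minimum is positive on the support of $(A,B)$, there is a $U$ with $H(A|B,U)=H(B|A,U)=0$ and*
$$I(A,B;U)\le\mathsf E\max\{-\log q_1(A|B),-\log q_2(B|A)\}.$$

*Proof.* The matrix of minima is doubly substochastic. By the Birkhoff–von Neumann theorem it is a mixture of matchings. Given $(A,B)$, draw $U$ from the law of $\Pi$ conditioned to contain $(A,B)$. Then $I(A,B;U)\le\mathsf E\,D(p_{U|A,B}\|p_\Pi)$, which is the stated bound. ∎

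Assume now that $H(X)=H(Y)$, and put $h=h_X=h_Y$. If $V=0$, then $p(X|Y)=p(Y|X)$. Lemma 1 then achieves $R[h,h,h]$ with $d=0$, as already shown in [1]. So assume $V>0$, which implies $h>0$.

Applied directly to a block of length $m$, the lemma loses order $\sqrt m$ bits, because the two conditional self-informations differ. Our scheme removes this difference. A random hash of slightly fewer than $mh$ bits of a future $X$-block is almost independent of the $Y$-source. It can therefore be delivered early to decoder 3 at almost no loss, while decoder 4 computes it by looking ahead. We vary the number of hash bits delivered early in each direction so that the two self-informations agree.

*Parameters.* For large $d$, set
$$K=\lfloor d^{1/4}\rfloor,\quad m=\Big\lfloor\frac{d+1}{K+1}\Big\rfloor,\quad w=\lceil\sqrt d\rceil,\quad r=mh-4w,\quad L=(K-2)r.$$
Take $n=(J+K)m$, where $J\to\infty$ with $d$ fixed. Split the source into blocks $(\mathbf X_k,\mathbf Y_k)$ of length $m$. There is one stage for each $k=1,\ldots,J$.

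*Schedule.* Let $\eta_k^X$ be $\iota(\mathbf X_k)-mH(X)$ clipped to $[-w/2,w/2]$. Define $\eta_k^Y$ likewise, and put $\xi_k=\eta_k^X-\eta_k^Y$. Starting from $Q_0=\pi_0=0$, let
$$Q_k=Q_{k-1}+\xi_k-\pi_k,\qquad
\pi_k=\begin{cases}w&\text{if }Q_{k-1}+\xi_k>L,\\-w&\text{if }Q_{k-1}+\xi_k<-L,\\0&\text{otherwise.}\end{cases}$$
Then $|Q_k|\le L$. Define offsets $o_0^X=o_0^Y=0$ and
$$o_k^X=-Q_{k-1}/2-\eta_k^X,\qquad o_k^Y=Q_{k-1}/2-\eta_k^Y.$$
Thus $o_k^X$ depends only on $\mathbf X_k$ and earlier blocks, and similarly for $o_k^Y$. Also
$$o_k^Y-o_k^X=Q_{k-1}+\xi_k=Q_k+\pi_k.\tag{5}$$

The pointer $\sigma_k^X=(k+\frac{K+1}2)r+o_k^X$ increases with $k$, since $|o_k^X-o_{k-1}^X|\le2w<r$. Since $|o_k^X|\le(L+w)/2\le(K-1)r/2$,
$$(k+1)r\le\sigma_k^X\le(k+K)r.\tag{6}$$
Assign block $j$ the slot $[(j-1)r,jr]$. Let $s_{k,j}^X$ be the length of the intersection of this slot with $[\sigma_{k-1}^X,\sigma_k^X]$, and put
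$$N_{k,j}^X=\lceil m2^{s_{k,j}^X}\rceil\quad(k<j\le k+K),\qquad N_{k,k}^X=2^{\pi_{k-1}^+}.$$
The factor $m$ makes the rounding loss small. Define $\sigma_k^Y$ and $N_{k,j}^Y$ in the same way, with $\pi^-_{k-1}$ in place of $\pi^+_{k-1}$.

*Hash generation.* For each $(k,j)$ and each of the finitely many possible sizes $N$, draw a uniformly random function $\mathcal X^m\to[1:N]$. Do the same for $\mathcal Y^m$. These functions, denoted collectively by $\Phi$, are independent of each other and of the source.

Let $F_{k,j}^X$ be the value at $\mathbf X_j$ of the function indexed by $(k,j,N_{k,j}^X)$, and define $F_{k,j}^Y$ likewise. Set
$$A_k=(\mathbf X_k,F_{k,k+1}^X,\ldots,F_{k,k+K}^X),\qquad B_k=(\mathbf Y_k,F_{k,k+1}^Y,\ldots,F_{k,k+K}^Y),$$
$$C_k=(A^{k-1},B^{k-1},F_{k,k}^X,F_{k,k}^Y).$$

*Encoding.* Given $\Phi$, a value $c$ of $C_k$ determines a bin $\mathcal B$. It consists of the $\mathbf x$ that agree with all the hash values $F_{i,k}^X$, $\max\{1,k-K\}\le i\le k$. For candidate values $a,b$ of $A_k,B_k$ with first entries $\mathbf x,\mathbf y$, let
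$$q_k^X(a|b,c)=\frac{p(\mathbf x|\mathbf y)\mathbf 1\{\mathbf x\in\mathcal B\}}{p(\mathcal B|\mathbf y)}\prod_{j=k+1}^{k+K}\frac1{N_{k,j}^X}.$$
Here the sizes are computed from $(\mathbf x,c)$. We set $q_k^X=0$ if a hash entry of $a$ is out of range or if $p(\mathcal B|\mathbf y)=0$. Then $\sum_aq_k^X\le1$. Define $q_k^Y(b|a,c)$ symmetrically.

Lemma 1 gives a random matching $\Pi_{k,c}$ for each $(k,c)$. Take the product of their laws as a reference law. Given $(Z^n,\Phi)$, draw the table $\Pi=(\Pi_{k,c})$ from this law conditioned on $(A_k,B_k)\in\Pi_{k,C_k}$ for all $k$. Put
$$U_0=(\Phi,\ \Pi,\ \pi_1,\ldots,\pi_{J-1},\ \text{the last $K$ source blocks}),$$
$$W_X=(F_{k,k}^X)_{k\le J},\qquad W_Y=(F_{k,k}^Y)_{k\le J}.$$

*Decoding.* We claim that $X_i$ is a function of $(U_0,W_X,Y^{i+d})$. Suppose $A^{k-1}$ and $B^{k-1}$ are known. The blocks $\mathbf Y_k,\ldots,\mathbf Y_{k+K}$ give $B_k$ and $F_{k,k}^Y$, and $W_X$ gives $F_{k,k}^X$. Then $A_k$ is the partner of $B_k$ in $\Pi_{k,C_k}$. This uses lookahead at most $(K+1)m-1\le d$. Symmetrically, $Y_i$ is a function of $(U_0,W_Y,X^{i+d})$.

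*Analysis of the overflow.* Let
$$\rho=\frac1n\max\Big\{\sum_{k<J}\mathsf E\pi_k^+,\ \sum_{k<J}\mathsf E\pi_k^-\Big\}.$$
By Hoeffding's inequality, clipping has negligible probability. Hence $\mathsf E\xi_k$ and $\mathsf E\xi_k^2-mV$ are negligible. If $\pi_k\ne0$, then $Q_k$ has the same sign as $\pi_k$ and modulus at least $L-w$. Therefore
$$(Q_{k-1}+\xi_k)^2\ge Q_k^2+2(L-w)|\pi_k|.$$
Take expectations and sum, using the independence of $\xi_k$ and $Q_{k-1}$. This gives
$$2(L-w)\sum_{k<J}\mathsf E|\pi_k|\le J\big(\mathsf E\xi_1^2+2L|\mathsf E\xi_1|\big).$$
The recursion for $Q_k$ also gives $|\sum_{k<J}\mathsf E\pi_k|\le L+J|\mathsf E\xi_1|$. Since $L-w=dh(1-O(d^{-1/4}))$, for large $J$ we obtain
$$\rho\le\frac V{4hd}+O(d^{-5/4}).\tag{7}$$

*Analysis of the common rate.* Comparison with the reference law gives
$$I(Z^n;\Phi,\Pi)\le\sum_{k=1}^J\mathsf E\max\{-\log q_k^X,-\log q_k^Y\},\tag{8}$$
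with the kernels evaluated at $(A_k,B_k,C_k)$. The first $K$ terms total $O_d(1)$.

Let $k>K$, and put $N=\prod_{i=k-K}^kN_{i,k}^X$. By (6), stages $k-K,\ldots,k-1$ cover slot $k$ completely. Using $m2^s\le\lceil m2^s\rceil\le(m+1)2^s$ for $s\ge0$, we get
$$K\log m+r+\pi_{k-1}^+\le\log N\le K\log(m+1)+r+w\le mh-2w,$$
$$\sum_{j=k+1}^{k+K}\log N_{k,j}^X\le K\log(m+1)+r+o_k^X-o_{k-1}^X.$$
With $\Theta=Np(\mathcal B|\mathbf Y_k)$, it follows that
$$-\log q_k^X\le t_k^X+K\log(1+1/m)+\log\Theta,\qquad t_k^X=\iota(\mathbf X_k|\mathbf Y_k)+o_k^X-o_{k-1}^X-\pi_{k-1}^+.\tag{9}$$
The symmetric bound holds with $t_k^Y$, which has $\pi_{k-1}^-$ in place of $\pi_{k-1}^+$. By (5),
$$t_k^X-t_k^Y=\iota(\mathbf X_k)-\iota(\mathbf Y_k)-\xi_k.$$
This difference is zero unless clipping occurs, so $\mathsf E|t_k^X-t_k^Y|$ is negligible.

Next we show that $\mathsf E(\log\Theta)^+$ is negligible. Call $\mathbf x$ *heavy* if $p(\mathbf x|\mathbf Y_k)>2^{-mh+w}$, and *light* otherwise. The probability $\delta$ that $\mathbf X_k$ is heavy is negligible. The hash sizes depend only on $Z^n$. Hence, given $Z^n$, the sequences $\mathbf x\ne\mathbf X_k$ lie in $\mathcal B$ independently with probability $1/N$. Split $\Theta$ into three parts.

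- The light $\mathbf x\ne\mathbf X_k$ contribute a variable with conditional mean at most 1 and conditional variance at most $2^{-w}$.
- The heavy $\mathbf x\ne\mathbf X_k$ contribute at most $\delta$ in expectation.
- The block $\mathbf X_k$ contributes at most $2^{-w}$ if it is light, and at most $2^{mh}$ in any case.

Thus $\mathsf E(\log\Theta)^+\le(2^{-w/2}+\delta+2^{-w})\log e+\delta(mh+1)$, which is negligible.

We may therefore replace the maxima in (8) either all by $t_k^X$ or all by $t_k^Y$, at a cost of $O(K/m)$ per stage. The offsets telescope, and $K/m^2=O(d^{-5/4})$.

It remains to count the other entries of $U_0$. By (7), the average probability that $\pi_k\ne0$ is $O(m/(wd))=O(d^{-3/4})$. By concavity, the $\pi_k$ have total entropy $O(nd^{-3/2}\log d)$. The last $K$ blocks cost $O_d(1)$. Altogether, for large $J$,
$$I(Z^n;U_0)\le n(h-\rho+\epsilon),\qquad\epsilon=O(d^{-5/4}).\tag{10}$$

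*Rate allocation.* We have $H(W_X|U_0)\le n\rho$. By decodability and (10),
$$H(W_X|U_0)\ge H(X^n|Y^n,U_0)\ge nh-I(Z^n;U_0)\ge n(\rho-\epsilon).$$
Since $W_X$ is a function of $(X^n,U_0)$, this gives $H(X^n|U_0,W_X)\le n(H(X)-\rho+\epsilon)$. The same bounds hold for $W_Y$.

For $\theta_X,\theta_Y\in\{0,1\}$, form $U$ from $U_0$ by appending $W_X$ if $\theta_X=1$ and $W_Y$ if $\theta_Y=1$. By decodability and the chain rule,
$$\sum_iH(X_i|X^{i-1},Y^{i+d},U)=\sum_iI(X_i;W_X|X^{i-1},Y^{i+d},U)\le H(W_X|U).$$
Hence, up to $O(d^{-5/4})$ in each coordinate,
$$\mathbf R(U)\le R[h,h,h]+\rho\,(\theta_X+\theta_Y-1,\ -\theta_X,\ -\theta_Y,\ 1-\theta_X,\ 1-\theta_Y).$$
The inner product of $\lambda$ with the last vector takes the four values $\alpha+\beta-\kappa$, $\beta$, $\alpha$ and $\kappa$. The smallest is $\omega$. Theorem 1, Proposition 1 and (7) now give the upper bound in part 2 of Theorem 2. ∎

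## Appendix

### A. Proof of the converse of Theorem 1

Take codes of length $N$ with vanishing error probability. Fano's inequality gives $H(X^N|M_0)\le NR_1+o(N)$.

Expand $I(Z^N;M_3|M_0)$ in the order $Y^{d+1},X_1,Y_{d+2},X_2,\ldots$, and discard the $Y$ terms. Applying Fano's inequality to each $X_j$ gives
$$\sum_jH(X_j|X^{j-1},Y^{j+d},M_0)\le NR_3+o(N).\tag{11}$$

Choose $k$ uniformly from $[1:\lfloor N/n\rfloor]$. Take $U=(k,M_0,Z^{(k-1)n})$ as the auxiliary variable for the $k$th block of length $n$. By the chain rule, the first three entries of $\mathbf R(U)$ are at most $R_0,R_1,R_2$, up to $o(1)$.

In the fourth entry, the terms with $i\le n-d$ are averages of terms of (11). Each of the remaining terms, of which there are at most $d$, is at most $\log|\mathcal X|$. The fifth entry is symmetric. Let $N\to\infty$ and use the closedness of $\mathscr R_{d,n}$. ∎

### B. Proof of Proposition 1

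Up to a constant, $\lambda\cdot R[a,b,c]=\kappa c-\alpha a-\beta b$. If $\kappa\le0$, we may take $c=I(X,Y;U)$ in (3), which gives a causal tuple.

Suppose $\kappa\ge0$. Time sharing among $U=\emptyset,X,Y,(X,Y)$ produces every $(a,b)\in[0,h_X]\times[0,h_Y]$. So we must minimize
$$f(a,b)=\kappa\max\{a,b\}-\alpha a-\beta b$$
on this rectangle.

If $\alpha^++\beta^+\le\kappa$, then $f\ge0$, and $U=\emptyset$ is optimal.

If $\beta\le0$ and $\alpha>\kappa$, then $f\ge(\kappa-\alpha)h_X$, with equality at $(h_X,0)$. When $\beta=0$, this value is attained causally. Indeed, the functional representation lemma gives $U$ independent of $Y$ with $H(X|Y,U)=0$, for which $a=c=h_X$. The case $\alpha\le0$, $\beta>\kappa$ is symmetric.

For $\kappa>0$, the only remaining case is $\omega>0$. More generally, let $\omega\ge0$ and $h_X\ge h_Y$. The function $f$ is linear on each side of the diagonal, so its minimum is at a corner of the rectangle or at $(h_Y,h_Y)$. Now
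$$f(h_Y,h_Y)\le\min\{f(0,0),f(0,h_Y)\},\qquad f(h_X,h_Y)\le f(h_X,0),$$
$$f(h_X,h_Y)-f(h_Y,h_Y)=(\kappa-\alpha)(h_X-h_Y).$$
This identifies the stated minimizer $R^*$.

Finally, $\lambda'=\lambda-\omega\lambda^{\rm cd}$ is nonnegative, has $\omega(\lambda')=0$, and has the same value of $\alpha-\kappa$ as $\lambda$. Thus $R^*$ is optimal in $\mathscr R_\infty$ for both $\lambda'$ and $\lambda^{\rm cd}$. For $R\in\mathscr R_d$ we get $\lambda\cdot(R-R^*)\ge\omega\lambda^{\rm cd}\cdot(R-R^*)$, which proves (4). ∎

### C. Proof of the converse of Theorem 2, part 2

By (4), it suffices to treat $\lambda^{\rm cd}$. Given a code of length $n$, let $U=(M_0,M_3,M_4,E)$. Here $E=Z^n$ if decoder 3 or 4 errs, and $E$ is a fixed extra symbol otherwise. Then $H(E)=o(n)$, and
$$X^i\text{ is a function of }(U,Y^{i+d}),\qquad Y^i\text{ is a function of }(U,X^{i+d}).\tag{12}$$
Consequently,
$$I(Y^n;U)+nh_X=I(X^n;U)+nh_Y=I(Z^n;U)\le n(R_0+R_3+R_4)+o(n).\tag{13}$$
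Both statements hold for every source. Now let $h_X=h_Y=h$ and $V>0$, and define
$$a_i=\iota(X^i;U),\qquad b_i=\iota(Y^i;U),\qquad S_i=\iota(X^i)-\iota(Y^i).$$
Then $S_i$ is a centered random walk with step variance $V$ and steps bounded by a constant $C$. Moreover,
$$D_i:=S_i-a_i+b_i=\iota(X^i|Y^i,U)-\iota(Y^i|X^i,U).\tag{14}$$

Put $t=d^{3/4}$ and $L=dh+3t$. By (12), $\iota(X^i|Y^i,U)=\iota(X_{i-d+1}^i|Y^i,U)$. By (1) and Hoeffding's inequality, except with negligible probability this is at most
$$\sum_{j=i-d+1}^i\iota(X_j|Y_j)+t\le dh+2t.$$
The same bound holds with $X$ and $Y$ exchanged. So $|D_i|\le L-t$ except with negligible probability. Also by (1), for $i\le j$, each of $a_j-a_i$ and $b_j-b_i$ is at least $-t$ except with probability $2^{-t}$.

Consider a window of $N=d^3$ steps. Outside an event of negligible probability, all these bounds hold throughout the window. The increments over any subinterval then satisfy
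$$\Delta a+\Delta b=|\Delta a-\Delta b|+2\min\{\Delta a,\Delta b\}\ge|\Delta S|-2L.\tag{15}$$

We sum (15) over a partition chosen from the path of $S$. This is the familiar link between truncated variation and two-sided reflection; see [10]. Number the steps of the window from 1 to $N$. Let $Q_0=0$, let $Q_i$ be $Q_{i-1}+S_i-S_{i-1}$ clipped to $[-L,L]$, and let $\pi_i$ be the signed amount removed. Then
$$(Q_{i-1}+S_i-S_{i-1})^2=Q_i^2+2L|\pi_i|+\pi_i^2,\qquad|\pi_i|\le C.$$
Taking expectations and summing gives
$$\mathsf E\sum_i|\pi_i|\ge\frac{NV-L^2}{2L+C}.$$

Group the nonzero $\pi_i$ into maximal runs of the same sign, and cut the window at the last index of each run. At these indices $Q$ alternates between $L$ and $-L$. Between consecutive cuts, therefore, $|\Delta S|=2L+\sum_{\rm run}|\pi_i|$. Up to the first cut, $|\Delta S|=L+\sum_{\rm run}|\pi_i|$. By (15), the increment of $a+b$ over the whole window is at least $\sum_i|\pi_i|-3L$.

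The exceptional event costs only $O(1)$ in expectation. Indeed, $\sum_i|\pi_i|\le CN$, and (1) bounds the expected negative parts of the two increments. Hence the expected increment of $a+b$ over each window is at least $NV/(2L+C)-O(d)$.

The expected increment over a final incomplete window is a sum of conditional mutual informations, so it is nonnegative. Sum over the windows and use (13) to obtain
$$R_0+R_3+R_4-h\ge\frac V{4L+2C}-O(d^{-2})=\frac V{4hd}-O(d^{-5/4}).\qquad∎$$

*Comparison with block coding.* Apply the causal theorem to blocks of length $n=d+1$, with $R_3=R_4=0$. The optimal rate is the minimum of $I(Z^n;U)/n$ subject to $H(X^n|Y^n,U)=H(Y^n|X^n,U)=0$. Here $D_n=0$, so (14) gives $a_n\ge S_n^+-a_n^--b_n^-$. With (1) and Lemma 1, the minimum is $h+(\mathsf ES_n^++O(1))/n$. By the central limit theorem, the gap is asymptotic to $\sqrt{V/(2\pi d)}$.

### D. Proof of Theorem 2, part 3

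*Achievability for $\alpha\ge\kappa$.* Let $n=d+1$, and apply Lemma 1 to $(X^n,Y^n)$ with the true conditional pmfs. This achieves $R[h_X,h_Y,c]$ with
$$nc\le nh_X+\mathsf E\big(\iota(Y^n)-\iota(X^n)\big)^+.$$
The last term is exponentially small because $H(X)>H(Y)$. If $\sum_yp(x|y)\le1$ for all $x$, we may instead take $n=1$ and $q_1(x|y)=q_2(y|x)=p(x|y)$. This gives $c=h_X$.

*Achievability for $\alpha<\kappa$.* Again let $n=d+1$. Let $T$ be the type of $X^n$, and put $\nu=p(Y^n,T)/p(X^n)$, which is a function of $(Y^n,T)$. Given $Z^n$, draw $F$ uniformly from $[1:\lceil\nu\rceil]$. For $A=X^n$ and $B=(Y^n,T,F)$,
$$0\le\iota(B|A)-\iota(A|B)=\log(\lceil\nu\rceil/\nu)\le\log(1+1/\nu).$$
Lemma 1 gives a $U$ with
$$I(A;U)+H(B|A)=I(B;U)+H(A|B)=I(A,B;U)\le H(B|A).$$
So $U$ is independent of $X^n$, and $I(Y^n;U)\le\mathsf E\log(1+1/\nu)$.

The variable $\log\nu=\iota(X^n)-\iota(Y^n)-\iota(T|Y^n)$ is always at least $-O(n)$. Since $T$ takes polynomially many values, $\log\nu$ exceeds $n(H(X)-H(Y))/2$ except with exponentially small probability. Hence $I(Y^n;U)$ is exponentially small. The tuple achieved is $R[h_Y-I(Y^n;U)/n,\,h_Y,\,h_Y]$.

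*Converse.* Suppose $\gamma=\sum_yp(x_0|y)>1$. Choose $\ell=O(d)$ with $\ell>2d$ and $\gamma^{\ell-d}\ge|\mathcal X|^d|\mathcal Y|^{2d}+1$. Take $U$ as in (12), a window $W=[i+1:i+\ell]$, and $U'=(U,Y^i)$.

The pair $(U',Y_W)$ determines $X^{i+\ell-d}$. Let $\mathcal E(u')$ be the set of values of $Y_W$, compatible with $u'$, for which $X_{i+1}=\cdots=X_{i+\ell-d}=x_0$. By (12), two elements of $\mathcal E(u')$ that yield the same $X_{i-d+1}^i$ agree in their first $\ell-2d$ symbols. Hence
$$\sum_{\mathbf y}\mathsf P\{\mathbf y\in\mathcal E(U')\}\le|\mathcal X|^d|\mathcal Y|^{2d}.$$
On the other hand,
$$\sum_{\mathbf y}\mathsf P\{\mathbf y\in\mathcal E(U')\,|\,Y_W=\mathbf y\}=\gamma^{\ell-d}|\mathcal Y|^d.$$
These sums differ by at least 1. With $p_*=\min_yp(y)$, the law of $(U',Y_W)$ is therefore at total variation distance at least $p_*^\ell$ from the product of its marginals. Pinsker's inequality gives $I(Y_W;U,Y^i)\ge p_*^{2\ell}$.

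Summing over disjoint windows and using (13), we get $g_d(\lambda^{\rm cd})\ge p_*^{2\ell}/\ell=2^{-O(d)}$. Now apply (4). ∎

### E. Proof of Theorem 2, part 4

*Proof of (2).* Comparing coefficients gives the identity
$$\begin{aligned}\lambda\cdot(R-R[h_X,0,h_X])={}&\kappa(R_0+R_3-h_X)+(\alpha-\kappa)R_3+|\beta|(R_0+R_1-H(X))\\&+\lambda_2(R_0+R_2+R_3-H(X,Y))+\lambda_4(R_0+R_1+R_4-H(X,Y)).\end{aligned}\tag{16}$$
The last two terms vanish at every $R[a,b,c]$, so they are nonnegative on $\mathscr R_\infty$. For $R=\mathbf R(U)$ with $n=d+1$, the right side is $1/n$ times the objective defining $G_n$. This proves the upper bound.

For the lower bound, take any large $n$ and $R=\mathbf R(U)$. Define
$$x_j=H(X_j|X^{j-1},Y^{j+d},U),\quad y_j=I(Y_j;U,Y^{j-1},X^{j-d-1}),\quad z_j=I(Y_j;U|X^n,Y^{j-1}).$$
Then
$$\sum_jx_j=nR_3,\qquad\sum_jy_j=n(R_0+R_3-h_X),\qquad\sum_jz_j=n(R_0+R_1-H(X)).$$
The middle identity follows by expanding $H(Z^n|U)$ in the order used in Appendix A.

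For $d\le i\le n-\ell-d$, let $W=[i+1:i+\ell]$ and
$$U'=(U,X^{i-d},Y^i,Y_{i+\ell+1}^{i+\ell+d}).$$
Since the source is memoryless,
$$\begin{aligned}
H(X_W|Y_W,U')&\le H(X_{i-d+1}^{i+\ell}|X^{i-d},Y^{i+\ell+d},U)\le\sum_{j=i-d+1}^{i+\ell}x_j,\\
I(Y_W;U')&\le I(Y_{i+1}^{i+\ell+d};U,X^{i-d},Y^i)\le\sum_{j=i+1}^{i+\ell+d}y_j,\\
I(Y_W;U'|X_W)&\le I(Y_{i+1}^{i+\ell+d};U|X^n,Y^i)=\sum_{j=i+1}^{i+\ell+d}z_j.
\end{aligned}$$
Use $U'$ in the definition of $G_\ell$ and sum over $i$. Each $x_j,y_j,z_j$ is counted at most $\ell+d$ times. By (16),
$$(n-\ell-2d+1)G_\ell\le n(\ell+d)\big(\lambda\cdot R-\mu_\infty(\lambda)\big).$$
Letting $n\to\infty$ in Theorem 1 proves (2).

*Upper bound on $G_\ell$.* We claim that
$$G_\ell\le\tfrac12|\beta|\log\ell+O(1),\qquad\text{and}\qquad G_\ell\le|\beta|\log e\ \text{ if }v=0.\tag{17}$$
The construction is the rejection sampler analyzed in [8]; we include a short proof. Write $\mathbf X=X^\ell$ and $\mathbf Y=Y^\ell$, and take $M>\max2^{\iota(\mathbf x;\mathbf y)}$.

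Let $U$, independent of $\mathbf Y$, be a sequence of i.i.d. pairs $(\bar{\mathbf X}_j,\bar\Gamma_j)\sim p_{\mathbf X}\times\mathrm{Unif}[0,M]$. Let $\tau$ be the first index with $\log\bar\Gamma_\tau<\iota(\bar{\mathbf X}_\tau;\mathbf Y)$, and call the accepted pair $(\mathbf X,\Gamma)$. Then $(\mathbf X,\mathbf Y)$ has the required law. The index $\tau$ is geometric with mean $M$ and is independent of $(\mathbf X,\mathbf Y,\Gamma)$.

Given these variables, each rejected pair has the proposal law conditioned on an event of probability $1-1/M$. Later pairs have the proposal law itself. Hence
$$I(\mathbf Y;U|\mathbf X)\le I(\mathbf Y;\Gamma|\mathbf X)+(M-1)\log\frac M{M-1}\le I(\mathbf Y;\Gamma|\mathbf X)+\log e.$$
Now $\log\Gamma$ is $\iota(\mathbf X;\mathbf Y)$ plus the logarithm of an independent $\mathrm{Unif}[0,1]$ variable. So $I(\mathbf Y;\Gamma|\mathbf X)=0$ if $v=0$. In general, the Gaussian entropy bound gives $I(\mathbf Y;\Gamma|\mathbf X)\le\frac12\log(1+\ell v)+O(1)$.

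The other two terms in the objective of $G_\ell$ vanish. Replacing $U$ by the map $\mathbf y\mapsto\mathbf x$ that it defines makes it finite-valued, and proves (17).

*Lower bound on $G_\ell$.* Let $v>0$. The converses in [6], [7] assume that $U$ is independent of $\mathbf Y$ and that $(U,\mathbf Y)$ determines $\mathbf X$. We need a version without these assumptions. For a minimizing $U$, use the identity
$$\iota(\mathbf X;\mathbf Y)-\iota(\mathbf X|U)=\iota(\mathbf Y;U)-\iota(\mathbf Y;U|\mathbf X)-\iota(\mathbf X|\mathbf Y,U).$$
By (1) and (17), the mean absolute value of either side is at most some $\Delta\ge1$ with $\Delta=O(\log\ell)$.

Given $\mathbf X$, the variable $\iota(\mathbf X;\mathbf Y)$ is a sum of independent bounded terms. Its conditional variance is at least $\ell v/2$ except with exponentially small probability. When this holds, the Berry–Esseen theorem bounds the conditional probability of any interval of length $\Delta$ by $O(\Delta/\sqrt\ell)$.

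Put $f=-|\iota(\mathbf X;\mathbf Y)-\iota(\mathbf X|U)|/\Delta$, and let $\tilde{\mathsf E}$ denote expectation under $p_{\mathbf XU}\,p_{\mathbf Y|\mathbf X}$. Summing over intervals gives $\tilde{\mathsf E}2^f=O(\Delta/\sqrt\ell)$. By the Donsker–Varadhan inequality,
$$I(\mathbf Y;U|\mathbf X)\ge\mathsf Ef-\log\tilde{\mathsf E}2^f\ge\tfrac12\log\ell-\log\log\ell-O(1).$$
Thus $G_\ell=\frac12|\beta|\log\ell+O(\log\log\ell)$. Taking $\ell=\lceil d/\log d\rceil$ in (2) proves the claim for $v>0$.

If $v=0$, then (2) gives $\liminf_d d\,g_d\ge G_\ell$ for every $\ell$, and $\limsup_d d\,g_d\le\sup_\ell G_\ell$. The supremum is at most $|\beta|\log e$ by (17), and at least $G_1=g_0(\lambda)$. ∎

## References

[1] C. T. Li and A. El Gamal, "Extended Gray–Wyner system with complementary causal side information," arXiv:1701.03207, 2017.

[2] R. M. Gray and A. D. Wyner, "Source coding for a simple network," *Bell Syst. Tech. J.*, vol. 53, no. 9, pp. 1681–1721, 1974.

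[3] T. Weissman and A. El Gamal, "Source coding with limited-look-ahead side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 52, no. 12, pp. 5218–5239, 2006.

[4] A. D. Wyner, J. K. Wolf, and F. M. J. Willems, "Communicating via a processing broadcast satellite," *IEEE Trans. Inf. Theory*, vol. 48, no. 6, pp. 1243–1249, 2002.

[5] A. Kimura, T. Uyematsu, and S. Kuzuoka, "Universal coding for correlated sources with complementary delivery," arXiv:0710.4187, 2007.

[6] S. M. Sriramu and A. B. Wagner, "Optimal redundancy in exact channel synthesis," arXiv:2401.16707, 2024.

[7] G. Flamich, S. M. Sriramu, and A. B. Wagner, "The redundancy of non-singular channel simulation," arXiv:2501.14053, 2025.

[8] S. Hill, F. Alajaji, T. Linder, and G. Flamich, "Rejection sampling is optimal for relative entropy coding," arXiv:2604.23076, 2026.

[9] N. Harvey and Y. Peres, "An invariant of finitary codes with finite expected square root coding length," arXiv:math/0309120, 2003.

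[10] R. M. Łochowski and P. Miłoś, "On truncated variation, upward truncated variation and downward truncated variation for diffusions," *Stochastic Process. Appl.*, vol. 123, 2013.
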